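# A short proof that Manhattan orbifolds are injective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein proved that every Manhattan orbifold is an injective metric space. We give a short, self-contained proof. Its core is a one-paragraph exchange lemma for discrete walks, which shows that a proper, simply connected, locally injective geodesic space is injective. It then suffices to check the local models.

## 1. Introduction

### The theorem

A metric space is *injective* if it is a 1-Lipschitz retract of every metric space containing it. By the theorem of Aronszajn and Panitchpakdi [1], each of the following is equivalent to injectivity.

- Every Lipschitz map into the space extends to any larger domain with the same Lipschitz constant.
- Every family of closed balls $B(x_i,r_i)$ with $d(x_i,x_j)\le r_i+r_j$ for all $i,j$ has a common point.

It follows that injective spaces are geodesic, and that their closed balls and 1-Lipschitz retracts are injective. The Manhattan plane $(\mathbb R^2,\ell_1)$ is injective because it is isometric to $(\mathbb R^2,\ell_\infty)$. In a *proper* space, meaning one whose closed balls are compact, it suffices to test finite families of balls.

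The *rectilinear cone* $C_k$ consists of $k$ Manhattan quadrants glued cyclically. Concretely, it is the subspace of $(\mathbb R^{\mathbb Z/k},\ell_1)$ given by
$$C_k=\bigcup_{j\in\mathbb Z/k}Q_j,\qquad Q_j=\{x\ge 0:\ x_i=0\text{ for }i\ne j-1,j\}.$$
The straight segments from $x$ to the coordinatewise minimum $x\wedge y$, and from there to $y$, form a geodesic in $C_k$. The cone $C_4$ is the Manhattan plane.

A *Manhattan orbifold* [8] is a complete geodesic metric space $M$ with three properties.

1. $M$ is a surface, possibly with boundary, in which every simple closed curve bounds a unique disk.
2. Near each interior point, $M$ is isometric to a neighbourhood of the origin in some $C_k$ with $k\ge4$.
3. Near each boundary point, $M$ is isometric to a neighbourhood of the origin in a region $\Omega$ of some $C_k$, bounded by a piecewise smooth curve through the origin. At nearby points other than the origin, the curve is smooth and its slope type is locally constant. The eight *slope types* are $0,1,\infty,-1$ and the four open intervals between them.

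In 2 and 3 the given point corresponds to the origin. Property 3 covers Eppstein's boundary-geodesic points, inflection points and cone inflection points. We give $\Omega$ its path metric. If one instead uses the metric induced from $C_k$, the two agree near the origin because $M$ is geodesic, so that reading is covered too.

**Theorem A (Eppstein [8]).** *Every Manhattan orbifold is injective.*

We deduce it from the following principle, which we also prove.

**Theorem B.** *Let $X$ be a proper, simply connected geodesic space in which every point has an injective neighbourhood. Then $X$ is injective.*

### Previous proofs

Eppstein's proof has six lemmas. It controls the singular points with König's lemma and applies Gauss–Bonnet to orthogonal polygons. It then analyses how the boundaries of two and of three "orthoconvex" regions can cross. Finally it follows a growing ball through five kinds of events to show that balls are orthoconvex.

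Two later local-to-global theorems give other routes, once the local models have been checked.

- Miesch [11, Theorem 1.2] proved Theorem B for spaces of locally finite combinatorial dimension. He uses the Descombes–Lang existence and uniqueness theorems for convex geodesic bicombings [7]. He then constructs an exponential map and proves that it is a covering.
- Haettel [10] proved a Cartan–Hadamard theorem for complete, simply connected, "semi-uniformly locally injective" spaces, which include those of Theorem B. He reduces it to the theorem of Chalopin, Chepoi, Hirai and Osajda [6] that a clique-Helly graph with simply connected triangle complex is Helly. That theorem carries the main difficulty, and is proved by building a universal cover layer by layer.

### What is new

The contribution is the proof, not the statements. The global machinery of these three arguments is replaced by Lemma 1 below. We use no curvature count, analysis of crossing curves, bicombing, covering space or theorem on Helly graphs. Besides [1] and elementary topology, we quote only the Hopf–Rinow theorem: a complete, locally compact geodesic space is proper [5, I.3.7].

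Several ideas are borrowed. The induction in Lemma 1 is modelled on Garside's proof of cancellation for positive braids [9]. Discretizing at a small scale follows [4, 10]. The two-point case of Corollary 3 is the pseudo-modularity condition of Bandelt and Mulder [2]. Passing from such a condition, together with the Helly property of unit balls, to the Helly property of all balls is familiar in graph theory; see [3].

## 2. From local to global

Let $X$ be as in Theorem B. The Lebesgue number lemma gives:

$(*)$ For each compact $K\subset X$ there is $\eta>0$ such that every ball $B(x,\eta)$ with $x\in K$ lies in an injective subspace of $X$.

Fix a scale $\varepsilon>0$. Two points, possibly equal, are *neighbours* if their distance is strictly less than $\varepsilon$. A *walk of length $n$* is a sequence $v_0v_1\dots v_n$ in which consecutive points are neighbours. We write $Pb$ for the walk $P$ followed by the point $b$.

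Let $N_n(a)$ be the set of ends of walks of length $n$ from $a$. Then $N_0(a)=\{a\}$. For $n\ge1$, the set $N_n(a)$ is the open ball of radius $n\varepsilon$, because $X$ is geodesic.

A *flip* turns one walk into another by changing a single point other than the first or last. Write $P\approx P'$, and call the walks *equivalent*, if they are related by a sequence of flips.

Call $\varepsilon$ *fine for* $S\subset X$ if, whenever finitely many points of $S$ pairwise have common neighbours in $X$, they all have a common neighbour in $X$.

If $S$ is bounded, every sufficiently small $\varepsilon$ is fine for $S$. Indeed, such a finite set has diameter $D<2\varepsilon$. By $(*)$ applied to $\overline S$, it lies in an injective subspace once $2\varepsilon\le\eta$. There the balls of radius $D/2$ about its points meet.

**Lemma 1 (exchange).** *Let $n\ge1$ and let $\varepsilon$ be fine for $N_n(a)$. Let $P_1,\dots,P_k$ be walks of length $n$ from $a$, ending at neighbours $u_1,\dots,u_k$ of a point $b$. If $P_1b\approx\dots\approx P_kb$, then there is a walk $R$ of length $n-1$ such that $P_i\approx Ru_i$ for all $i$.*

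*Proof.* Use induction on $n$. For $n=1$ take $R=a$. Let $n\ge2$. By inserting intermediate walks in the list, we may assume that consecutive walks $P_ib$ differ by at most one flip. For such lists we use induction on $k$, the case $k=1$ being trivial. Suppose $R$ works for all $i<k$.

If $u_k=u_{k-1}$, then $P_k\approx P_{k-1}$ and $R$ still works. Otherwise the last flip changes $u_{k-1}$ to $u_k$, so
$$P_{k-1}=R'u_{k-1},\qquad P_k=R'u_k$$
for some walk $R'$. Now $Ru_{k-1}\approx R'u_{k-1}$, so the lemma for $n-1$ gives a walk $T$ with $R\approx Tw$ and $R'\approx Tw'$. Let $t$ be the end of $T$. The points $t,u_1,\dots,u_k$ pairwise have a common neighbour, namely $w$, $w'$ or $b$. Hence they all have a common neighbour $z$. Then
$$P_i\approx Twu_i\approx Tzu_i\quad(i<k),\qquad P_k\approx Tw'u_k\approx Tzu_k,$$
so $Tz$ works for all $i\le k$. ∎

In particular, a repeated last point can be **cancelled**. If, in the lemma, $P_1$ and $P_2$ both end at $b$, then $P_1b\approx P_2b$ implies $P_1\approx Rb\approx P_2$.

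The next lemma is the only place where simple connectivity is used. A homotopy makes two walks equivalent after enough repeated points are appended, and we then cancel those points.

**Lemma 2.** *At any scale $\varepsilon$, two walks $P_0,P_1$ from $a$ to $b$ of the same length $n\ge1$ are equivalent.*

*Proof.* Join consecutive points of each walk by geodesics, traverse each geodesic at constant speed in time $\varepsilon$, and then rest at $b$. This gives paths $\gamma_0,\gamma_1:[0,\infty)\to X$ that are $\lambda$-Lipschitz for some $0<\lambda<1$. Choose a homotopy $[0,n\varepsilon]\times[0,1]\to X$ between them with fixed ends.

We may take this homotopy to be Lipschitz. Choose $\eta$ from $(*)$ for its image, and cut the rectangle into a grid of cells whose images have diameter at most $\eta/2$. Replace the map on each interior grid edge by a constant-speed geodesic with the same ends. The map on the boundary of each cell is now Lipschitz, with values within $\eta$ of the image of a corner. These values lie in an injective subspace, so the map has a Lipschitz extension over the cell.

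We thus have a continuous family of $L$-Lipschitz paths $\gamma_s$, $0\le s\le1$, with $L\ge1$. They start at $a$ and rest at $b$ from time $n\varepsilon$ on. Put $c=\lambda/L$, and deform $\gamma_0$ into $\gamma_1$ in three stages:

- slow down, using $t\mapsto\gamma_0(\sigma t)$ as $\sigma$ goes from $1$ to $c$;
- move across, using $t\mapsto\gamma_s(ct)$ as $s$ goes from $0$ to $1$;
- speed up, using $t\mapsto\gamma_1(\sigma t)$ as $\sigma$ goes from $c$ to $1$.

All these paths are $\lambda$-Lipschitz. Fix an integer $\ell\ge n/c$, so that they all rest at $b$ from time $\ell\varepsilon$ on.

Choose a positive integer $q$ such that $\delta=\varepsilon/q$ is fine for $B(a,\ell\varepsilon)$. Sampling at times $0,\delta,2\delta,\dots,\ell\varepsilon$ gives a continuous family of walks from $a$ to $b$ at scale $\delta$. Being neighbours is an open condition, so each member is equivalent to all sufficiently close members: change the points one at a time. Since the parameter interval is connected, the first and last members are equivalent.

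These two members are $P_0'b\dots b$ and $P_1'b\dots b$, where $P_i'$ samples $\gamma_i$ up to time $n\varepsilon$. Repeated cancellation gives $P_0'\approx P_1'$ at scale $\delta$. Now keep only every $q$-th point. This takes walks at scale $\delta$ to walks at scale $\varepsilon$, preserves equivalence, and takes $P_i'$ to $P_i$. ∎

**Corollary 3.** *Let $n\ge1$ and let $\varepsilon$ be fine for $N_n(a)$. If $u_1,\dots,u_k\in N_n(a)$ have a common neighbour, then they have one in $N_{n-1}(a)$.*

*Proof.* Let $b$ be a common neighbour, and let $P_i$ be a walk of length $n$ from $a$ to $u_i$. The walks $P_ib$ are equivalent by Lemma 2. Take the end of the walk $R$ given by Lemma 1. ∎

### Proof of Theorem B

Let $B(x_i,r_i)$ be finitely many balls with $d(x_i,x_j)\le r_i+r_j$. Put $\rho=1+\max_i r_i$, and let $\varepsilon\le1$ be fine for $B(x_1,6\rho)$. Put $n_i=\lfloor r_i/\varepsilon\rfloor+1$, so that $r_i<n_i\varepsilon\le r_i+\varepsilon$. It suffices to show that the sets $N_{n_i}(x_i)$ have a common point, since we can then let $\varepsilon\to0$ and use properness.

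Let $t\ge0$ be the least integer for which the sets $N_{n_i+t}(x_i)$ have a common point $p$. We have $t\le n_1$, because $x_1\in N_{n_i+n_1}(x_i)$ for all $i$. Suppose $t\ge1$, and put $m_i=n_i+t-1\ge n_i$. We will contradict minimality by finding a common point of the sets $N_{m_i}(x_i)$.

Let $h(v)$ be the least length of a walk from $p$ to $v$, so $h(x_i)\le m_i+1$. Since $(m_i+1)\varepsilon\le2\rho$, the balls to which we apply Corollary 3 below all lie in $B(p,4\rho)\subset B(x_1,6\rho)$. So $\varepsilon$ is fine for them.

*Step 1: for each pair $i\le j$, the point $p$ has a neighbour $q_{ij}=q_{ji}$ in $N_{m_i}(x_i)\cap N_{m_j}(x_j)$.*

Since $d(x_i,x_j)<(m_i+m_j)\varepsilon$, there are walks $v_0\dots v_{m_i+m_j}$ from $x_i$ to $x_j$. Choose one that minimizes $\sum_s h(v_s)$.

If $v_s$ is an interior point with $h(v_s)=n\ge1$, then $h(v_{s-1})>n$ or $h(v_{s+1})>n$. Otherwise Corollary 3, applied to $v_{s-1},v_{s+1}\in N_n(p)$, would let us replace $v_s$ by a point of $N_{n-1}(p)$, lowering the sum.

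Applying this repeatedly, we see that if $h(v_{m_i})\ge2$, then $h$ increases strictly from $v_{m_i}$ all the way to one end of the walk. This gives $h(x_i)\ge m_i+2$ or $h(x_j)\ge m_j+2$, both of which are false. Hence $h(v_{m_i})\le1$, and we take $q_{ij}=v_{m_i}$.

*Step 2: the common point.*

For fixed $i$, the points $q_{ij}$ lie in $N_{m_i}(x_i)$ and have the common neighbour $p$. By Corollary 3 they have a common neighbour $w_i\in N_{m_i-1}(x_i)$. Any two points $w_i,w_j$ have the common neighbour $q_{ij}$. By fineness, all the $w_i$ have a common neighbour. It lies in every $N_{m_i}(x_i)$, which is the desired contradiction. ∎

## 3. The local models

Write $|\cdot|$ for the $\ell_1$ norm.

**Lemma 4.** *The cone $C_k$ is injective for $k\ge4$.*

*Proof.* Take balls $B(a_i,r_i)$ with $|a_i-a_j|\le r_i+r_j$. Call $a_i$ *far* if $|a_i|>r_i$. If no centre is far, the origin is a common point.

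Two far centres satisfy $|a_i-a_j|<|a_i|+|a_j|$, so their supports meet. These supports are vertices or edges of a $k$-cycle, which has no triangle. Hence they all contain one vertex $v$, and all far centres lie in $H=Q_v\cup Q_{v+1}$. This is a Manhattan half-plane. It is injective, because folding retracts the plane onto it.

Let $a_i'\in H$ be obtained from $a_i$ by setting all coordinates except those indexed by $v-1,v,v+1$ to zero. Then
$$|a_i-y|=|a_i-a_i'|+|a_i'-y|\qquad\text{for all }y\in H.$$
The set $B(a_i,r_i)\cap H$ contains $a_i$ or the origin, and by this identity it is the ball of $H$ with centre $a_i'$ and radius $r_i'=r_i-|a_i-a_i'|$.

These balls of $H$ meet pairwise. If neither $a_i$ nor $a_j$ is far, both balls contain the origin. If $a_i$ is far, then $a_i'=a_i$, and the identity gives $|a_i'-a_j'|\le r_i'+r_j'$. So the balls have a common point in $H$. ∎

**Lemma 5.** *In a region $\Omega$ as in property 3, all sufficiently small closed balls about the origin are injective.*

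*Proof.* Near the origin, the boundary of $\Omega$ consists of two arcs leaving the origin. Unroll the cone into the plane along either arc. The slope type is constant along the arc, so both plane coordinates are monotone. The arc therefore stays in one quadrant of the cone, and both coordinates of that quadrant are nondecreasing along it.

On $Q_j$ use the coordinates
$$u=x_{j-1}+x_j=|x|,\qquad w=x_j-x_{j-1}\in[-u,u].$$
The metric on $Q_j$ becomes $\max(|\Delta u|,|\Delta w|)$. Each arc is then the graph of a 1-Lipschitz function of $u$ that vanishes at $0$.

For small $\rho$, the set $S=\{x\in\Omega:|x|\le\rho\}$ is a sector between the two arcs. Number the quadrants it runs through as $Q_1,\dots,Q_m$, in order, counting the first one again if the sector returns to it. Inserting extra quadrants into the cone outside $S$ does not change the lengths of paths in $S$. We may therefore assume that $Q_1,\dots,Q_m$ are distinct and that $k\ge m+3$. The two arcs are $w=f(u)$ in $Q_1$ and $w=g(u)$ in $Q_m$, with $f\le g$ if $m=1$.

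Retract the ball $B(0,\rho)$ of $C_k$ onto $S$ in two steps.

1. Set all coordinates other than $x_0,\dots,x_m$ to zero. This is a 1-Lipschitz retraction onto $F=B(0,\rho)\cap(Q_1\cup\dots\cup Q_m)$.
2. Replace $w$ by $\max(w,f(u))$ on $Q_1$, and then by $\min(w,g(u))$ on $Q_m$. This fixes the rays shared by consecutive quadrants of $F$ and is 1-Lipschitz on each $F\cap Q_j$. It is thus 1-Lipschitz on $F$, because the geodesic from $x$ through $x\wedge y$ to $y$ consists of two segments, each lying in some $F\cap Q_j$.

By Lemma 4, $S$ is injective. In particular it is geodesic, so its $\ell_1$ metric is its path metric.

Two points of $S$ with norm at most $\rho/2$ are at distance at most $\rho$ in $S$. Any path between them in $\Omega$ that leaves $S$ is longer than $\rho$. So the ball of radius $\rho/2$ about the origin in $\Omega$ is isometric to the corresponding ball of $S$, and is injective. ∎

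## 4. Proof of Theorem A

A Manhattan orbifold $M$ is complete, geodesic and locally compact, so it is proper by Hopf–Rinow. It is simply connected: in a triangulation, every loop is homotopic to a product of conjugates of simple edge cycles, and each of these bounds a disk. Every point of $M$ has an injective neighbourhood by Lemmas 4 and 5. Theorem B now shows that $M$ is injective. ∎
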